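\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THEOR}{Theorem}[section]
\newtheorem{PROP}[THEOR]{Proposition}
\newtheorem{LEM}[THEOR]{Lemma}
\newtheorem{COR}[THEOR]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Xiao's conjecture and the injectivity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Xiao's conjecture on the relative irregularity for fibred surfaces having one smooth fibre whose hyperbolic injectivity radius exceeds an absolute constant at most points. If such a fibration has genus $g$ and is not isotrivial, then the whole flat unitary summand of its Hodge bundle has rank at most $g/2$. This is sharp, and equality forces the fibres to be double covers of a fixed curve branched at two points. The result follows from an algebraic criterion: the same conclusion holds whenever, on some smooth fibre, the semistable bundles of rank $r\leq 2$ and slope at most $g-1$ have at most $r(g-1)/450$ independent sections. We also show that, along a sequence of fibres converging locally to the hyperbolic plane, the flat summand comes from a fixed curve up to an error $o(g)$ in the rank.
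\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the part of the Jacobian that stays constant in a family of curves, and the conjecture of Xiao that its dimension is at most about half the genus.

Let $f:S\ra B$ be a fibration of a smooth complex projective surface over a curve, with fibres $C_b$ of genus $g\geq 2$. The relative irregularity $q_f=q(S)-g(B)$ is the dimension of the fixed part of the family of Jacobians. The Hodge bundle $f_*\omega_{S/B}$ is the direct sum of an ample bundle and a flat unitary bundle (\cite{fujita}, \cite{cd1}). The rank $u_f$ of the second summand is called the unitary rank, and $q_f\leq u_f$.

Xiao proved in \cite{xiao2} that a non-trivial fibration over $\PP^1$ satisfies
\begin{equation}\label{xiao}
q_f\leq \frac{g+1}{2},
\end{equation}
and he conjectured the same inequality over any base. There are counterexamples with $q_f=g/2+1$ (\cite{pirola}, \cite{ap}), and the modified Xiao conjecture \cite[Conjecture 1.1]{bgn} asks whether $q_f\leq g/2+1$ always holds. Inequality \eqref{xiao} is known for isotrivial fibrations \cite{serrano}, and for hyperelliptic or bielliptic ones \cite{cai}. For an arbitrary non-isotrivial fibration one has $q_f\leq (5g+1)/6$ by \cite{xiao1}. Barja, Gonz\'alez-Alonso and Naranjo \cite{bgn} proved that $q_f\leq g-c_f$, where $c_f$ is the Clifford index of the general fibre. This gives the modified conjecture when $c_f$ is maximal. Both estimates are also valid for $u_f$ (\cite[Lemma 3.3.1]{clz}, \cite{gst}), and the second can be lowered by one for plane curves of degree at least $5$ (\cite{fnp}, \cite{gst}). However, $u_f$ can exceed $g/2+1$ (\cite{cd2}, \cite{lu}).

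We show that the hyperbolic geometry of a single fibre can force Xiao's inequality, for $u_f$ as well as for $q_f$, even when $c_f/g$ is small. The link is the following invariant. For a smooth projective curve $C$ of genus $g\geq2$ set
$$
\nu(C):=\max\Big\{\frac{h^0(C,V)}{\rk V}\ :\ V \text{ semistable},\ \rk V\in\{1,2\},\ \mu(V)\leq g-1\Big\},
$$
where $\mu$ is the slope. Note that $\nu(C)\geq 1$. Our first result says that, up to an error controlled by $\nu$, the flat summand comes from a fixed curve.

\begin{THEOR}\label{A} (see Theorem \ref{structure})
Let $f$ be non-isotrivial, let $C_b$ be a smooth fibre and set $\nu=\nu(C_b)$. If $u_f\geq 10\sqrt{\nu(g-1)}+2$, then the general fibre of $f$ covers a fixed curve $X$ with
$$g(X)\geq u_f-5\sqrt{\nu(g-1)}.$$
\end{THEOR}

A finer study of double covers removes the error term in the range relevant to the conjecture.

\begin{THEOR}\label{B} (see Theorem \ref{criterion})
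Let $f$ be non-isotrivial, and assume that $\nu(C_b)\leq (g-1)/450$ for one smooth fibre $C_b$. Then
$$q_f\leq u_f\leq g/2.$$
If $u_f=g/2$, the general fibre is a double cover of a fixed curve, branched at two points.
\end{THEOR}

We then estimate $\nu$ by means of the metric of curvature $-1$, and we obtain the main result.

\begin{THEOR}\label{main} (see Corollary \ref{thick})
Let $f$ be non-isotrivial. Assume that one smooth fibre has injectivity radius greater than $1000$ on at least $999/1000$ of its area. Then $q_f\leq u_f\leq g/2$. If $u_f=g/2$, the general fibre is a double cover of a fixed curve, branched at two points.
\end{THEOR}

For instance, it suffices that one fibre has systole greater than $2000$. Nothing is assumed on the base, the singular fibres or the monodromy. The bound is attained (Example 1), and the theorem applies to fibrations with $c_f/g$ arbitrarily small (Example 2). Together with \cite{serrano}, it proves the original conjecture \eqref{xiao} for every non-trivial fibration with such a fibre. We also find a gap phenomenon: for semistable fibrations with a fibre converging locally to the hyperbolic plane, $u_f/g$ can only accumulate at $\frac12,\frac13,\frac14,\dots$ and at $0$ (Corollary \ref{gap}).

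We do not prove the modified conjecture in full. Our hypotheses force the genus to be large, and we have not tried to optimise the constants. What remains open is the case in which every smooth fibre carries a semistable bundle of rank at most two and slope at most $g-1$ with more than $(g-1)/450$ sections per unit rank.

The proofs start from a divisor $D$ supporting the Kodaira--Spencer class, as in \cite{cp}, \cite{ga}, \cite{bgn}, \cite{gst}. When $h^0(D)=1$, it is shown in \cite{ga} and \cite{gst} that the flat forms come from a fixed curve. This is the closest precedent of Theorem \ref{A}. When $D$ moves, the arguments of \cite{bgn} and \cite{gst} are of first order. Flatness also imposes conditions of higher order (see \cite{gt1}, \cite{gt2}), and we make these explicit at the points of $D$. They force a large subspace of the flat summand to map the fibre to a curve with deep cusps. By Castelnuovo's bound this map cannot be birational, and we continue by induction on the genus. The estimate for $\nu$ is a local count of sections in the manner of DeGeorge and Wallach \cite{dw} (see also \cite{abb}), combined with a twist that takes care of the thin part. The injectivity radius was related to the gonality by Hwang and To \cite{ht}.

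The paper is organised in this way. Section 2 describes flat differentials by means of derivations of the function field. Section 3 contains the proofs of Theorems \ref{A} and \ref{B}. Section 4 deals with the hyperbolic metric and ends with two examples.

\section{Derivations and flat differentials}

Let $k$ be an algebraic closure of $\C(B)$ and fix a non-zero $\C$-derivation $\partial$ of $k$. Let $C$ be a smooth connected projective curve over $k$, with function field $F$. We say that $C$ is \emph{constant} if $C\cong X_k$ for a complex curve $X$.

A \emph{lifting} is a derivation $\delta$ of $F$ that extends $\partial$. If $z\in F$ is a uniformiser at $p\in C$, there is a unique lifting $\delta_z$ with $\delta_z z=0$. It acts on Laurent expansions in $z$ by applying $\partial$ to the coefficients, so it preserves $\OO_p$. Every lifting can be written as
\begin{equation}\label{local}
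\delta=\delta_z+\delta(z)\frac{d}{dz}.
\end{equation}
In particular $\delta$ extends continuously to $k((z))$. The \emph{polar divisor} of $\delta$ has multiplicity $\max\{0,-\ord_p\delta(z)\}$ at $p$. This number does not depend on $z$, and it vanishes exactly when $\delta$ preserves $\OO_p$.

The derivations $\delta_z$ and $d/dz$ are local generators of a rank two bundle $\mathcal D$, which is an extension
\begin{equation}\label{ks}
0\ra T_C\ra\mathcal D\ra\OO_C\ra0.
\end{equation}
Liftings are the rational sections of $\mathcal D$ mapping to $1$. The class of \eqref{ks} is the Kodaira--Spencer class. So if $C$ has genus at least $2$ and is not constant, every lifting has a pole.

A lifting acts on rational differentials by $L_\delta(a\,dx)=\delta(a)\,dx+a\,d(\delta x)$. Identify $H^1_{dR}(C/k)$ with the differentials of the second kind modulo the exact ones. Then $L_\delta$ induces the Gauss--Manin derivative $\nabla$ along $\partial$, for every choice of $\delta$ (see \cite{manin}). Let $U(C)$ be the largest $\nabla$-stable subspace of $H^0(C,K_C)$, and set $u(C):=\dim_k U(C)$. If $C$ is constant, then $U(C)=H^0(C,K_C)$. For a finite map $\pi:C\ra C'$, pull-back and trace commute with $\nabla$, so
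\begin{equation}\label{functorial}
\pi^*U(C')\subseteq U(C),\qquad \pi_*U(C)\subseteq U(C').
\end{equation}
If $C$ is the geometric generic fibre of $f$, then $u_f\leq u(C)$, with equality when $f$ is semistable (see \cite[Section 2.1]{gst}).

\begin{LEM}\label{nu}
\begin{enumerate}
\item If $C$ is the geometric generic fibre of $f$ and $C_b$ is a smooth fibre, then $\nu(C)\leq\nu(C_b)$.
\item If $C\ra C'$ is finite and $g(C')\geq2$, then $\nu(C')\leq\nu(C)$.
\end{enumerate}
\end{LEM}

\begin{proof}
A semistable bundle on $C$ is defined over $\C(B')$ for some finite cover $B'\ra B$. By Langton's theorem \cite{langton}, it extends over the local ring of a point of $B'$ above $b$, with semistable restriction to $C_b$. Semicontinuity of $h^0$ gives (1). For (2), pull-back preserves semistability in characteristic zero, and by the Hurwitz formula it sends slopes at most $g(C')-1$ to slopes at most $g(C)-1$.
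\end{proof}

Fix a lifting $\delta$, with polar divisor $D$. For $\omega\in U(C)$ we have
\begin{equation}\label{phi}
L_\delta\omega=\nabla\omega+d\phi(\omega),
\end{equation}
and this defines a $k$-linear map $\phi:U(C)\ra F/k$. For a $\nabla$-stable subspace $W\subseteq U(C)$ and $j\geq0$ set
$$W_j:=\{\omega\in W\ :\ \phi(\nabla^i\omega)=0\ \text{ for }0\leq i<j\}.$$

\begin{LEM}\label{filtration}
\begin{enumerate}
\item The image of $\phi$ lies in $H^0(C,\OO_C(D))/k$, and $h^0(C,\mathcal D^*)\geq u(C)+1$.
\item $W_j$ is a subspace of $W$ of codimension at most $j\dim\phi(W)$.
\item If $\omega\in W_j$, then $L_\delta^i\omega$ is holomorphic for $0\leq i\leq j$.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $h\in F$ represent $\phi(\omega)$. By \eqref{local}, we have $L_\delta\omega=L_{\delta_z}\omega+d(\delta(z)\,\omega/dz)$. Since $L_{\delta_z}\omega$ and $\nabla\omega$ are regular at $p$, so is the function $h-\delta(z)\,\omega/dz$. Hence $h\in H^0(\OO_C(D))$. For the same reason, the rational section of $\mathcal D^*$ that restricts to $\omega$ on $T_C$ and takes the value $h$ on $\delta$ is regular everywhere. The pairs $(\omega,h)$ form a space of dimension $u(C)+1$, so (1) holds.

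By the Leibniz rule, $W_j$ is a subspace and $\omega\mapsto\phi(\nabla^j\omega)$ is a $k$-linear map $W_j\ra\phi(W)$. Its kernel is $W_{j+1}$, which gives (2). Finally, by \eqref{phi} we have $L_\delta^i\omega=\nabla^i\omega$ for $\omega\in W_j$ and $i\leq j$.
\end{proof}

Condition (3) is very restrictive at the poles of $\delta$.

\begin{LEM}\label{cusp}
Let $p$ be a point of multiplicity $n\geq1$ in $D$. There is a formal uniformiser $z$ at $p$ such that $y:=z^{n+1}$ satisfies $\delta y=1$. For $i\geq0$ consider the subring
$$R_i:=k[[y]]+y^ik[[z]],$$
which has codimension $in$ in $k[[z]]$. If $\omega\in W_j$, then $\omega=dh$ at $p$ for some $h\in R_j$.
\end{LEM}

\begin{proof}
Take any uniformiser $t$, write $\delta t=at^{-n}+\cdots$ with $a\neq0$, and look for $y=\sum_{i>n}y_it^i$. For $l\geq0$, the coefficient of $t^l$ in $\delta y$ is $(l+n+1)a\,y_{l+n+1}$ plus an expression in the previous coefficients and their derivatives. So $\delta y=1$ can be solved recursively, and $y_{n+1}\neq0$. Let $z$ be an $(n+1)$-th root of $y$. Then
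$$\delta\Big(\sum c_iz^i\Big)=\sum\partial(c_i)z^i+\sum\frac{i}{n+1}\,c_iz^{i-n-1}.$$
Write $\omega=dh$ with $h=h'+h''\in k[[z]]$, where $h'\in k[[y]]$ and no exponent of $h''$ is divisible by $n+1$. The derivation $\delta$ preserves $k[[y]]$. It also preserves the space of Laurent series with no exponent divisible by $n+1$, and it lowers the order of a non-zero series of this kind by exactly $n+1$. Since $d(\delta^jh)=L^j_\delta\omega$ is regular, $h''$ is divisible by $y^j$.
\end{proof}

We will use two forms of Castelnuovo's estimate (see \cite[Chapter III]{acgh}, \cite[Chapter 3]{harris}). An integral non-degenerate curve $\Gamma\subset\PP^N$ of degree $t$, with $N\geq2$, has arithmetic genus
\begin{equation}\label{cast1}
p_a(\Gamma)\leq\sum_{l\geq1}\max\{0,\,t-1-l(N-1)\}\leq\frac{t^2}{2(N-1)}.
\end{equation}
If $H$ is the pull-back of a hyperplane to the normalisation of $\Gamma$, then for $l\geq1$
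\begin{equation}\label{cast2}
h^0(lH)-h^0((l-1)H)\geq\min\{t,\ l(N-1)+1\}.
\end{equation}
Recall also that, if $A$ is a non-zero space of sections of a line bundle, the products of $n$ elements of $A$ span a space of dimension at least $n(\dim A-1)+1$. One sees this by comparing orders of vanishing at a point.

\section{Fibrations with large unitary rank}

In this section $C$ is a curve of genus $g\geq2$ over $k$, and $\gamma:=g-1$. We first show that for large $j$ the forms in $W_j$ come from a curve of smaller genus.

\begin{PROP}\label{descend}
Let $\delta$ be a lifting whose polar divisor $D$ has degree $d$, and let $W=U(C)$. Assume that $j\geq2$, that $s:=\dim W_j\geq3$, and that
\begin{equation}\label{many}
(j+1)\,d\,(s-2)\geq6\gamma^2.
\end{equation}
Then there is a map $\pi:C\ra C'$ of degree at least $2$ with $u(C')\geq s$.
\end{PROP}

\begin{proof}
Choose independent forms $\omega_1,\omega_2\in W_j$ and set $x=\omega_1/\omega_2$. Their Wronskian $\omega_2^2\,dx$ is a holomorphic section of $K_C^{\otimes3}$. Let $\Sigma\subseteq H^0(K_C^{\otimes3})$ be the span of this section and of all products of three elements of $W_j$. It defines a map onto a curve $\Gamma\subset\PP^N$, with $N\geq3s-3$. Let $\pi:C\ra C'$ be the induced map to the normalisation of $\Gamma$.

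The function $x$ and the functions $\omega/dx=\omega\omega_2^2/(\omega_2^2\,dx)$, for $\omega\in W_j$, are ratios of elements of $\Sigma$. So every $\omega\in W_j$ is the pull-back of a form on $C'$. This form is $\pi_*\omega/\deg\pi$, and it lies in $U(C')$ by \eqref{functorial}. It remains to exclude that $\pi$ has degree one.

Assume that it has. Let $Z$ be the base divisor of $\Sigma$, so that $\Gamma$ has degree $t=6\gamma-\deg Z$. Take a point $p$ of multiplicity $n\geq1$ in $D$, with the notation of Lemma \ref{cusp}. Let $c_p$ be the codimension in $k[[z]]$ of the image of the completed local ring of $\Gamma$. We claim that
\begin{equation}\label{cp}
c_p\geq n(j+1)-\operatorname{mult}_pZ.
\end{equation}

Since $d/dy$ maps $R_i$ into $R_{i-1}$, Lemma \ref{cusp} shows that $\xi/(dy)^3\in R_{j-2}$ for all $\xi\in\Sigma$. Let $a$ be the least order of these series, attained by $\xi_0$. As $dy$ has order $n$, we have $\operatorname{mult}_pZ=3n+a$, and the claim reads $c_p\geq n(j-2)-a$. This is clear if $a\geq(j-2)(n+1)$. Otherwise $a=\beta(n+1)$ for an integer $\beta<j-2$, and all the series $\xi/(y^\beta(dy)^3)$ belong to $R_{j-2-\beta}$. The one given by $\xi_0$ is a unit of this ring. Hence all the affine coordinates $\xi/\xi_0$ lie in $R_{j-2-\beta}$, and
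$$c_p\geq n(j-2-\beta)\geq n(j-2)-a.$$
This proves \eqref{cp}.

The contribution of a singular point to $p_a(\Gamma)-g$ is at least the sum of the contributions of its branches. Adding up \eqref{cp} we get $p_a(\Gamma)\geq g+(j+1)d-\deg Z$. So \eqref{cast1} yields
$$(j+1)d<\frac{t^2}{6(s-2)}+6\gamma-t.$$
The right hand side is a convex function of $t\in[0,6\gamma]$. Its values at the endpoints are $6\gamma$ and $6\gamma^2/(s-2)$, and the second is the larger because $s\leq g$. This contradicts \eqref{many}.
\end{proof}

\begin{THEOR}\label{structure}
Let $\nu\geq\nu(C)$ and $\sigma>0$ be real numbers such that
$$u(C)\geq\sigma+2+\frac{24\nu\gamma}{\sigma}.$$
Then there are a complex curve $X$ and a finite map $C\ra X_k$ with
$$g(X)\geq u(C)-\frac{24\nu\gamma}{\sigma}.$$
\end{THEOR}

\begin{proof}
We argue by induction on $g$, keeping $\nu$ and $\sigma$ fixed. If $C$ is constant we take the identity map, so assume that it is not.

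Since $\sigma\leq u(C)-2<\gamma$, we have $u(C)>2\nu$. The bundle $\mathcal D^*$ has rank $2$ and slope $\gamma$, so by Lemma \ref{filtration}(1) it is not semistable. Hence $\mathcal D$ has a line subbundle of degree greater than $-\gamma$. It is different from $T_C$, so it maps isomorphically onto a subsheaf $\OO_C(-D)$ of $\OO_C$. Its rational section mapping to $1$ is a lifting $\delta$ with polar divisor $D$. The degree $d$ of $D$ satisfies $1\leq d<\gamma$.

Set $W=U(C)$, $m=\dim\phi(W)$ and $n=\lfloor\gamma/d\rfloor\geq\gamma/(2d)$. We have $h^0(D)\geq m+1$ and $\deg nD\leq\gamma$. Therefore $\nu\geq h^0(nD)\geq nm+1$, and
$$m\leq\frac{2\nu d}{\gamma}.$$
Now take $j=\lfloor6\gamma^2/(\sigma d)\rfloor\geq6$. By Lemma \ref{filtration}(2),
$$s=\dim W_j\geq u(C)-jm\geq u(C)-\frac{12\nu\gamma}{\sigma}\geq\sigma+2.$$
So $s\geq3$ and \eqref{many} holds. Proposition \ref{descend} gives a map $C\ra C'$ of degree at least $2$ with $u(C')\geq u(C)-12\nu\gamma/\sigma$.

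The curve $C'$ has genus at least $3$, and $\gamma':=g(C')-1\leq\gamma/2$. Thus $u(C')\geq\sigma+2+24\nu\gamma'/\sigma$, while $\nu(C')\leq\nu$ by Lemma \ref{nu}. By induction $C'$ covers a curve $X_k$ with
$$g(X)\geq u(C')-\frac{24\nu\gamma'}{\sigma}\geq u(C)-\frac{24\nu\gamma}{\sigma}.$$
\end{proof}

Theorem \ref{A} follows by applying this to the geometric generic fibre, with $\nu=\nu(C_b)$ and $\sigma=5\sqrt{\nu\gamma}$.

To obtain an exact bound we must control the flat forms on a double cover of a constant curve. An involution simplifies the local analysis, as the next lemma shows.

\begin{LEM}\label{odd}
Let $Y$ be a curve over $k$ of positive genus, with an involution $\iota$. Let $\delta$ be a lifting that commutes with $\iota$ and has no poles on $Y/\langle\iota\rangle$. Then its polar divisor $D$ on $Y$ is reduced and consists of fixed points of $\iota$. If $d=\deg D>0$, every $\nabla$-stable subspace $W\subseteq U(Y)$ of anti-invariant forms satisfies
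$$\dim W\leq\Big(\Big\lfloor\frac{g(Y)-1}{d}\Big\rfloor+1\Big)\dim\phi(W).$$
\end{LEM}

\begin{proof}
At a point that is not fixed we can take a uniformiser from the quotient, so $\delta$ has no pole there. At a fixed point choose an anti-invariant uniformiser $z$. Then $\delta z=\delta(z^2)/(2z)$ has at most a simple pole.

Let $p\in D$ and $0\neq\omega\in W_j$. We have $\omega=dh$, where $h$ is an odd power series in $z$. By \eqref{local}, $\delta$ maps a non-zero odd series to an odd series whose order is smaller by exactly $2$. Since $\delta^jh$ is regular, $\ord_p\omega\geq2j$. Hence $W_j=0$ as soon as $jd>g(Y)-1$, and we conclude by Lemma \ref{filtration}(2).
\end{proof}

\begin{PROP}\label{double}
Assume that $C$ is not constant and that $\nu:=\nu(C)\leq\gamma/450$. Let $C\ra X_k$ be a double cover of a constant curve, with $r\leq\gamma$ branch points. Then $r>0$ and
$$u(C)-g(X)<r/8.$$
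\end{PROP}

\begin{proof}
Let $\iota$ be the covering involution, and let $\delta$ be the unique lifting that vanishes on $\C(X)$. It commutes with $\iota$ and has no poles on $X_k$. By Lemma \ref{odd} its polar divisor $D$ is reduced, and $0<\deg D\leq r$. The anti-invariant part $W$ of $U(C)$ is $\nabla$-stable, of dimension $\kappa:=u(C)-g(X)$. We may assume that $\kappa>0$.

Each element of $\phi(W)$ has a unique anti-invariant representative in $F$. These representatives form a space $M$ of dimension $m=\dim\phi(W)$, and $m\geq1$ by Lemma \ref{odd}. Pick $0\neq x\in M$ and set
$$F':=k(M,\delta x).$$
This field is $\iota$-stable, and $\iota$ acts non-trivially on it. It is also $\delta$-stable, because it is a finite separable extension of $k(x)$ and $\delta$ maps $k(x)$ into $F'$. Let $\pi:C\ra C'$ be the corresponding cover and let $e\geq1$ be its degree.

We claim that $W$ comes from $C'$. The projector $P=e^{-1}\pi^*\pi_*$ commutes with $L_\delta$, $\nabla$ and $\iota$, and it fixes $dh$ for all $h\in M$. By \eqref{functorial} and \eqref{phi}, $(1-P)W$ is a $\nabla$-stable subspace of $W$ on which $\phi$ vanishes. It is zero by Lemma \ref{odd}, as claimed.

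The local rings of $C'/\langle\iota\rangle$ are the intersections of those of $X_k$ with $F'$. So $\delta$ has no poles on $C'/\langle\iota\rangle$, and its polar divisor $D'$ on $C'$ is reduced. By Lemma \ref{filtration}(1) we have $k\oplus M\subseteq H^0(C',\OO(D'))$, whence $d':=\deg D'\geq m$. Lemma \ref{odd}, applied to $C'$, gives
\begin{equation}\label{kappa}
\kappa\leq\Big(\Big\lfloor\frac{g(C')-1}{d'}\Big\rfloor+1\Big)m.
\end{equation}

Let $z'$ be a uniformiser at a point of $D'$, and let $p\in C$ lie over this point with ramification index $a$. Then $\ord_p\delta z'=-a$. On the other hand \eqref{local} gives $\ord_p\delta z'\geq a-1-\operatorname{mult}_pD$. Since $D$ is reduced, it follows that $a=1$ and $p\in D$. Therefore $\pi^*D'\leq D$, and
\begin{equation}\label{ed}
ed'\leq r.
\end{equation}

The space $H^0(C',\OO(3D'))$ contains $\delta x$ and all products of three elements of $k\oplus M$. So the moving part $H$ of $|3D'|$ maps $C'$ birationally onto a curve of degree $t\leq3d'$ in $\PP^N$, with $N-1\geq3m-1\geq2m$. We distinguish two cases.

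Assume first that $e\geq27$. By \eqref{cast1} we have $g(C')\leq9d'^2/(4m)$. Hence \eqref{kappa} and \eqref{ed} give
$$\kappa\leq\frac{9d'}{4}+m\leq\frac{13d'}{4}\leq\frac{13r}{108}<\frac r8.$$

Assume now that $e\leq26$, and set $i=\lfloor\gamma/(et)\rfloor$. Since
$$\frac{g(C')-1}{d'}\leq\frac{3\gamma}{et}<3(i+1),$$
inequality \eqref{kappa} gives $\kappa\leq3(i+1)m$. Let us check that
\begin{equation}\label{quadratic}
m(i+1)^2\leq2\nu.
\end{equation}
If $i=0$, this holds because $\deg D\leq r\leq\gamma$, so that $m<h^0(D)\leq\nu$. If $i\geq1$, we use that $\pi^*(iH)$ has degree at most $\gamma$. By \eqref{cast2},
$$\nu\geq h^0(iH)\geq\sum_{l=1}^i\min\{t,2ml\}\geq\frac{i+1}{2}\min\{t,2mi\}.$$
As $(i+1)t/2>\gamma/(2e)\geq\gamma/52>\nu$, the last minimum equals $2mi$. Thus $mi(i+1)\leq\nu$, which implies \eqref{quadratic}. Using \eqref{ed} once more, we conclude that
$$\kappa\leq\frac{6\nu}{i+1}<\frac{6\nu et}{\gamma}\leq\frac{18\nu r}{\gamma}\leq\frac{r}{25}.$$
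\end{proof}

\begin{THEOR}\label{criterion}
Assume that $C$ is not constant and that $\nu(C)\leq(g-1)/450$. Then $u(C)\leq g/2$. If equality holds, $C$ is a double cover of a constant curve, branched at two points.
\end{THEOR}

\begin{proof}
Suppose that $u(C)\geq g/2$. Set $\nu=\nu(C)$ and $\sigma=\gamma/3$, so that $24\nu\gamma/\sigma=72\nu\leq4\gamma/25$. Since $\gamma\geq450\nu\geq450$, we have
$$u(C)-72\nu\geq\frac{\gamma+1}{2}-\frac{4\gamma}{25}\geq\frac\gamma3+2.$$
By Theorem \ref{structure} there is a finite map $C\ra X_k$ with $g(X)-1>\gamma/3$. Its degree is less than $3$ by the Hurwitz formula, and it is not $1$ because $C$ is not constant. So it is a double cover, with $r=2\gamma-4(g(X)-1)<\gamma$ branch points. Proposition \ref{double} gives
$$\frac g2\leq u(C)<g(X)+\frac r8=\frac{g+1}{2}-\frac r8.$$
Hence $r<4$. As $r$ is even and positive, $r=2$. Then $g(X)=g/2$ and $u(C)=g(X)$.
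\end{proof}

In view of Lemma \ref{nu}(1), Theorem \ref{B} is now proved.

\section{Fibres with large injectivity radius}

In this section $C$ is a compact Riemann surface of genus $g\geq2$. We give it the metric of curvature $-1$, with area form $dA$ and total area $4\pi(g-1)$. The Laplacian is normalised by $i\partial\bar\partial h=\frac12\Delta h\,dA$, and $\inj(x)$ is the injectivity radius at $x$. Set
$$T_R:=\{x\in C\ :\ \inj(x)\leq R\},\qquad \theta_R(C):=\frac{\operatorname{Area}(T_R)}{4\pi(g-1)}.$$

\begin{THEOR}\label{sections}
Let $R>2$ and assume that $\theta:=\theta_R(C)<1$. Every semistable bundle $V$ on $C$ of slope at most $g-1$ satisfies
$$\frac{h^0(C,V)}{\rk V}\leq\Big(\theta+\frac{1}{R-2}\Big)(g-1)+1.$$
\end{THEOR}

\begin{proof}
Passing to the Jordan--H\"older factors, we may assume that $V$ is stable. By the theorem of Narasimhan and Seshadri (\cite{ns}, \cite{donaldson}), it has a Hermitian metric with curvature
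$$iF_V=\frac{\mu(V)}{2(g-1)}\,dA\otimes\mathrm{Id}_V.$$

Set $n=\lfloor\theta(g-1)\rfloor+1$. The set $T_R$ is compact and has area less than $4\pi n$. So there is a smooth function $\chi\geq0$ with $\chi\geq1$ on $T_R$ and $\int_C\chi\,dA=4\pi n$. Take an effective divisor $Z$ of degree $n$, and give $\OO_C(Z)$ a metric with $iF=\frac12\chi\,dA$. We have
\begin{equation}\label{twist}
h^0(V)\leq h^0(V(-Z))+n\rk V.
\end{equation}
Every non-zero holomorphic section $s$ of $V(-Z)$ satisfies, in the sense of distributions,
\begin{equation}\label{subharmonic}
\Delta\log|s|^2\geq\chi-\frac{\mu(V)}{g-1}\geq\chi-1.
\end{equation}

Let $x$ be a point with $\inj(x)\geq R$. Identify the ball of radius $R$ about $x$ with the subset $|z|<\tanh(R/2)$ of the Poincar\'e disc. There $\Delta\log(1-|z|^2)=-1$, so $|s|^2/(1-|z|^2)$ is subharmonic by \eqref{subharmonic}. The mean value inequality on circles gives
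$$\int_C|s|^2dA\geq|s(x)|^2\int_0^{\tanh(R/2)}\frac{8\pi\rho\,d\rho}{1-\rho^2}=8\pi\log\cosh(R/2)\,|s(x)|^2.$$
The last constant is at least $4\pi(R-2)$. Let $\{s_l\}$ be an orthonormal basis of $H^0(V(-Z))$ and set $b=\sum_l|s_l|^2$. Then $b(x)$ is the squared Hilbert--Schmidt norm of the evaluation map at $x$. This map has rank at most $\rk V$, so
\begin{equation}\label{bergman}
b(x)\leq\frac{\rk V}{4\pi(R-2)}.
\end{equation}

On the open set $\{\inj<R\}$, which is not all of $C$, the function $b$ is subharmonic by \eqref{subharmonic}. By the maximum principle, \eqref{bergman} holds at every point of $C$. Integrating it we get
$$h^0(V(-Z))\leq\frac{g-1}{R-2}\rk V,$$
and the statement follows from \eqref{twist}.
\end{proof}

\begin{COR}\label{thick}
Let $f$ be a non-isotrivial fibration with a smooth fibre $C_b$ such that $\theta_{1000}(C_b)\leq1/1000$. Then $q_f\leq u_f\leq g/2$. If $u_f=g/2$, the general fibre is a double cover of a fixed curve, branched at two points.
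\end{COR}

\begin{proof}
The fibre contains an embedded disc of radius $1000$, so $g-1\geq\sinh^2(500)$. By Theorem \ref{sections},
$$\nu(C_b)\leq\frac{g-1}{499}+1\leq\frac{g-1}{450},$$
and Theorem \ref{B} applies.
\end{proof}

This is Theorem \ref{main}. For the next statement, we say that a sequence $C_n$ \emph{converges locally to the hyperbolic plane} if $\theta_R(C_n)\ra0$ for every $R$. This is Benjamini--Schramm convergence, as in \cite{abb}.

\begin{COR}\label{gap}
Let $f_n$ be non-isotrivial semistable fibrations of genus $g_n$, and let $C_n$ be a smooth fibre of $f_n$. Assume that $C_n$ converges locally to the hyperbolic plane. Then every accumulation point of $u_{f_n}/g_n$ is either $0$ or $1/e$ for an integer $e\geq2$.
\end{COR}

\begin{proof}
We have $g_n\ra\infty$, and $\nu(C_n)=o(g_n)$ by Theorem \ref{sections}. Pass to a subsequence along which $u_{f_n}/g_n$ tends to $\lambda>0$. For large $n$, Theorem \ref{structure} with $\sigma=5\sqrt{\nu(C_n)(g_n-1)}$ shows that the geometric generic fibre covers a constant curve of genus $h_n\geq u_{f_n}-o(g_n)$. Since $f_n$ is semistable, \eqref{functorial} gives $h_n\leq u_{f_n}$. Thus $h_n/g_n\ra\lambda$. The degrees of the covers are then bounded, so we may assume that they all equal $e\geq2$.

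The Hurwitz formula gives $h_n-1\leq(g_n-1)/e$. A line bundle of degree $\lfloor(g_n-1)/e\rfloor$ on the constant curve pulls back to one of degree at most $g_n-1$. By Riemann--Roch and Lemma \ref{nu}(1),
$$\lfloor(g_n-1)/e\rfloor-h_n+1\leq\nu(C_n).$$
Hence $\lambda=1/e$.
\end{proof}

In the two examples below we use that every compact hyperbolic surface has finite \'etale covers of arbitrarily large systole, because its fundamental group is residually finite.

\medskip
{\bf Example 1.} The bound $g/2$ is attained. Set $\ell=2001$, take $X$ of systole at least $2\ell$, and take two points $p,q\in X$ at distance at least $\ell$. Let $C\ra X$ be a double cover branched at $p$ and $q$, so that $g=2g(X)$.

By the Schwarz--Pick lemma, a loop of length less than $\ell$ in $C$ maps into an open ball of radius $\ell/2$ in $X$. This ball is a disc containing at most one branch point, so its preimage is a disjoint union of discs and the loop is contractible. Thus $\inj>1000$ everywhere on $C$.

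Letting $q$ move in $X$ we obtain, after a base change, a fibration $f$ with $C$ as a smooth fibre and with $q_f\geq g(X)$. It is not isotrivial, since a curve has only finitely many maps onto $X$. By Corollary \ref{thick}, $q_f=u_f=g/2$.

\medskip
{\bf Example 2.} The Clifford index can be small compared with the genus. Start with a non-isotrivial hyperelliptic fibration of genus $h$. Choose an \'etale cover of one smooth fibre with systole greater than $2000$, and let $n$ be its degree. After a base change, the cover extends to a non-isotrivial fibration $f$ of genus $g=n(h-1)+1$, whose general fibre has gonality at most $2n$. Thus
$$c_f<\frac{2(g-1)}{h-1}.$$
For large $h$ the bound $g-c_f$ is close to $g$, whereas Corollary \ref{thick} gives $u_f\leq g/2$. The same conclusion holds for every other non-isotrivial fibration having the chosen cover as a fibre.

\end{document}
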